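\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\Pr}{\mathbb{P}}

\title{A short proof of sharp colouring bounds for random Hasse diagrams and box-Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the Hasse diagram or the box-Delaunay graph of $n$ independent uniform points in $[0,1]^d$, where $d\ge2$ is fixed. Jin, Kwan and Lichev determined the typical chromatic number and independence number of $G$ up to constant factors when $d=2$, and up to powers of $\log\log n$ when $d\ge3$.

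We give a short proof of their results which is sharp in every dimension: with high probability, the chromatic number has order $(\log n)^{d-1}/\log\log n$ and the independence number has order $n\log\log n/(\log n)^{d-1}$. This confirms their conjecture. The main new ingredient is a deterministic lower bound on the number of empty boxes spanned by a dense subset of a grid.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two graphs that record which pairs of points in a finite set span an empty box. The first comes from computational geometry, where it arises in the study of conflict-free colourings~\cite{ELRS}.

\begin{definition*}
The \emph{box-Delaunay graph} $D(P)$ of a finite set $P\subseteq\mathbb R^d$ has vertex set $P$. Two points are adjacent if some closed axis-parallel box meets $P$ in exactly these two points.
\end{definition*}

The second comes from order theory. Write $x\preceq y$ if $x_i\le y_i$ for every $i$.

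\begin{definition*}
The \emph{Hasse diagram} $H(P)$ also has vertex set $P$. Distinct points $x\preceq y$ are adjacent if no third point $z\in P$ satisfies $x\preceq z\preceq y$.
\end{definition*}

Thus $H(P)$ is a triangle-free subgraph of $D(P)$. For general posets, Bollob\'as~\cite{Bol} showed that the chromatic number of Hasse diagrams is unbounded, and Suk and Tomon~\cite{ST} showed that it can be polynomial in the number of vertices. K\v r\'i\v z and Ne\v set\v ril~\cite{KN} proved that it is already unbounded for point sets in the plane.

The study of random point sets began with Chen, Pach, Szegedy and Tardos~\cite{CPST}. They proved that, for $n$ random points in the unit square, both graphs have independence number $O(n(\log\log n)^2/\log n)$ whp\footnote{\emph{With high probability}, that is, with probability tending to $1$ as $n\to\infty$.}. Using a different distribution, Tomon~\cite{Tom24} found $d$-dimensional box-Delaunay graphs with independence number at most $n/(\log n)^{(d-1)/2+o(1)}$. Jin, Kwan and Lichev~\cite[Theorems~1.1 and~1.2]{JKL} then proved the following.

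\begin{theorem*}
For fixed $d\ge2$, let $P$ consist of $n$ independent uniform points in $[0,1]^d$, and let $G\in\{D(P),H(P)\}$. Put $\kappa=1$ if $d=2$ and $\kappa=2d-2$ otherwise. There are constants $c_d,C_d>0$ such that whp
\[
\frac{c_d(\log n)^{d-1}}{(\log\log n)^{\kappa}}\le\chi(G)\le\frac{C_d(\log n)^{d-1}}{\log\log n},\qquad
\frac{c_dn\log\log n}{(\log n)^{d-1}}\le\alpha(G)\le\frac{C_dn(\log\log n)^{\kappa}}{(\log n)^{d-1}}.
\]
\end{theorem*}

They sketched an improvement to $\kappa=d-1$, and conjectured that one can always take $\kappa=1$. We give a much shorter proof of their theorem, which also yields this conjecture.

\begin{theorem}\label{thm:main}
For fixed $d\ge2$, let $P$ consist of $n$ independent uniform points in $[0,1]^d$, and let $G\in\{D(P),H(P)\}$. There are constants $c_d,C_d>0$ such that whp
\[
\frac{c_d(\log n)^{d-1}}{\log\log n}\le\chi(G)\le\frac{C_d(\log n)^{d-1}}{\log\log n},\qquad
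\frac{c_dn\log\log n}{(\log n)^{d-1}}\le\alpha(G)\le\frac{C_dn\log\log n}{(\log n)^{d-1}}.
\]
\end{theorem}

The proof needs no Poissonisation, no multi-round exposure and no induction on the dimension. Beyond textbook facts, the only result we use without proof is a general colouring theorem of Alon, Krivelevich and Sudakov (Theorem~\ref{thm:AKS}), which plays the same role in~\cite{JKL}.

\subsection{Further directions}
It is natural to ask whether $\chi(G)$ and $\alpha(G)$, normalised as in Theorem~\ref{thm:main}, converge in probability to constants. Our arguments lose factors depending on $d$ and do not address this.

The extremal problem is now known to behave differently from the random one. In the plane, the largest possible value of $\chi(D(P))$ for $|P|=n$ is at least $\exp(\Omega(\sqrt{\log n}))$ by work of Tomon~\cite{Tom26a}, and at most $\exp(O(\log n/\log\log n))$ by work of Keller~\cite{Kel}.

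\subsection*{Notation}
Throughout, $d\ge2$ is fixed, $n$ is sufficiently large, and $P=\{p_1,\dots,p_n\}$ is the random set in Theorem~\ref{thm:main}. Implicit constants may depend on $d$. Logarithms are natural unless a base is shown. We set
\[
\ell=\lceil3\log_2n\rceil,\qquad \one=(1,\dots,1)\in\mathbb Z^{d-1}.
\]
We write $x\prec y$ if $x_i<y_i$ for every $i$. The open box with opposite corners $x$ and $y$ is denoted by $\R[x,y]$, and its volume by $v(x,y)=\prod_i|x_i-y_i|$. Almost surely no two points of $P$ agree in any coordinate, and we always assume this. Then $xy$ is an edge of $D(P)$ exactly when $\R[x,y]\cap P=\emptyset$.

\section{Proof outline}\label{sec:outline}

Every $n$-vertex graph satisfies $\alpha\chi\ge n$, and $H(P)\subseteq D(P)$. So, as in~\cite{JKL}, all the inequalities in Theorem~\ref{thm:main} follow once we know that whp
\begin{align}
\chi(D(P))&=O\left(\frac{(\log n)^{d-1}}{\log\log n}\right),\label{eq:chi}\\
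\alpha(H(P))&=O\left(\frac{n\log\log n}{(\log n)^{d-1}}\right).\label{eq:alpha}
\end{align}

\subsection{The upper bound on the chromatic number}
For~\eqref{eq:chi} we keep the strategy of~\cite{JKL}, which is to verify the hypotheses of the following theorem of Alon, Krivelevich and Sudakov~\cite{AKS}.

\begin{theorem}\label{thm:AKS}
There is an absolute constant $C$ with the following property. If $2\le f\le\Delta^2$, and each vertex of a graph $G$ has degree at most $\Delta$ and lies in at most $\Delta^2/f$ triangles, then $\chi(G)\le C\Delta/\log f$.
\end{theorem}

The two estimates we need are these.

\begin{lemma}\label{lem:degree}
Whp, every vertex of $D(P)$ has degree $O((\log n)^{d-1})$.
\end{lemma}

\begin{lemma}\label{lem:triangles}
Whp, every vertex of $D(P)$ lies in $O((\log n)^{2d-3})$ triangles.
\end{lemma}

Taking $\Delta=\Theta((\log n)^{d-1})$ and $f=\sqrt{\log n}$ in Theorem~\ref{thm:AKS} then gives~\eqref{eq:chi}.

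Both lemmas appear in~\cite{JKL}, the second with an additional $o(1)$ in the exponent. We reprove them in Section~\ref{sec:local}. For the degrees, we retain the idea that a point in one dyadic box blocks the diagonally adjacent box, but replace the recursive exploration by a sum of geometric random variables. For the triangles with $d\ge3$, we retain the idea of comparing the two edges at a vertex by volume. A single integral then replaces the separate analyses of ``far'' and ``close'' edges.

\subsection{The upper bound on the independence number}
As in~\cite{CPST,JKL}, we mark some of the points, bound the probability that the marked points are independent, and take a union bound. We also borrow two observations from the higher-dimensional argument of~\cite{JKL}: the unmarked points may be treated as arbitrary fixed obstacles, and convexity shows that many pairs fall in a common gap between obstacles.

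The earlier proofs go on to search for an edge by exposing the points one digit at a time. Instead, we round the points to a fine grid and consider the graph of \emph{all} comparable pairs of grid points with no obstacle between them. The marked points are a random sample of the vertices of this fixed graph, so we only have to count its independent sets. The method of Kleitman and Winston~\cite{KW} does this, provided that every large vertex set spans many edges. Counting independent sets and then sampling is a familiar technique in Ramsey theory~\cite{AR}, and Tomon has applied it to geometric graphs~\cite{Tom24,Tom26b}.

It remains to find many edges inside a large set $S$. Divide the grid into congruent dyadic columns, parallel to the last axis. If there are at most $n$ columns, then the obstacles cut them into at most $2n$ empty blocks, so $\Omega(|S|^2/n)$ pairs of points of $S$ share a block. There are $\Theta((\log n)^{d-1})$ possible shapes for the columns. For most shapes, an entropy argument lets us use only pairs lying in the lowest and highest corners of a column's cross-section. Such a pair is comparable, and it determines the shape, so the contributions of different shapes add up. The details are in Section~\ref{sec:alpha}.

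\section{Probabilistic preliminaries}\label{sec:prelims}

A binomial random variable $Z$ with mean $\mu$ satisfies $\mathbb E\,\e^Z\le\e^{(\e-1)\mu}\le\e^{2\mu}$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\Pr[Z\ge2\mu+t]\le\e^{-t}\qquad\text{for all }t\ge0.
\end{equation}

We write $\Ent(Z)$ for the base-$2$ entropy of a random variable $Z$ with finitely many values. If there are $K$ possible values, then $\Ent(Z)\le\log_2K$, with equality only for the uniform distribution. If $Z'$ is a function of $Z$, then the chain rule says that
\[
\Ent(Z)-\Ent(Z')=\Ent(Z\mid Z')=\sum_z\Pr[Z'=z]\Ent(Z\mid Z'=z).
\]
Finally, by continuity and compactness, there is $\eta=\eta(d)>0$ such that
\begin{equation}\label{eq:gap}
\Ent(Z)\le d-1-\eta
\end{equation}
whenever $Z$ takes values in a set of size $2^{d-1}$, some element of which has probability at most $2^{-d}$.

\section{The local statistics}\label{sec:local}

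Here we prove Lemmas~\ref{lem:degree} and~\ref{lem:triangles}, and hence~\eqref{eq:chi}.

\subsection{The maximum degree}
Lemma~\ref{lem:degree} reduces to a statement about minimal elements.

\begin{lemma}\label{lem:minimal}
Take at most $n$ independent uniform points in $[0,1]^d$. With probability $1-O(n^{-2})$, only $O((\log n)^{d-1})$ of them are minimal with respect to $\preceq$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
Condition on the position of a point $p_j$, and on which of the $2^d$ orthants around $p_j$ contains each other point. The points in a given orthant are independent and uniform in a box with a corner at $p_j$. Reflect and rescale the axes so that this box becomes $[0,1]^d$ and $p_j$ becomes the origin. The neighbours of $p_j$ in the orthant are then exactly the minimal points there. Now apply Lemma~\ref{lem:minimal} and take a union bound over the $2^dn$ choices of a point and an orthant.
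\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minimal}]
List the points in increasing order of their last coordinate, and let $z_1,z_2,\dots$ be their projections to the first $d-1$ coordinates. These are independent and uniform in $[0,1]^{d-1}$. Extend them to an infinite sequence of independent uniform points. For a vector $a$ of $d-1$ positive integers, put
\[
Q_a=\prod_{i=1}^{d-1}(2^{-a_i},2^{1-a_i}],
\]
and let $Y_a$ be the number of terms that fall in $Q_a$ before the first term that falls in $Q_{a+\one}$.

We have $z\prec z'$ for all $z\in Q_{a+\one}$ and $z'\in Q_a$, so at most $Y_a$ minimal points project into $Q_a$. With probability at least $1-dn2^{-\ell}=1-O(n^{-2})$, all coordinates of the original points exceed $2^{-\ell}$. In that case the number of minimal points is at most
\begin{equation}\label{eq:sumY}
\sum_{a\in\{1,\dots,\ell\}^{d-1}}Y_a.
\end{equation}

Since $\vol(Q_{a+\one})=2^{1-d}\vol(Q_a)$, each $Y_a$ is geometric, with $\Pr[Y_a\ge t]=(1+2^{1-d})^{-t}$ for integers $t\ge0$. So there is $\lambda=\lambda(d)>0$ with $\mathbb E\,\e^{\lambda Y_a}\le\e$.

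Split~\eqref{eq:sumY} into two sums according to the parity of $a_1$. Within either sum the sets $Q_a\cup Q_{a+\one}$ are pairwise disjoint. The subsequences of $(z_j)$ falling in disjoint sets are independent, and $Y_a$ depends only on the subsequence in $Q_a\cup Q_{a+\one}$. Thus each of the two sums has independent terms. By Markov's inequality for its exponential moment, it exceeds $2\ell^{d-1}/\lambda$ with probability at most $\exp(\ell^{d-1}-2\ell^{d-1})\le n^{-3}$.
\end{proof}

\subsection{The number of triangles at each vertex}
In the plane there is a deterministic bound, as observed in~\cite{JKL} and the references given there.

\begin{proof}[Proof of Lemma~\ref{lem:triangles} for $d=2$]
By Lemma~\ref{lem:degree}, it is enough to show that each $p\in P$ lies in at most $4\deg(p)$ triangles. Consider a triangle $pxy$. As $p\notin\R[x,y]$, there is a coordinate $i$ in which $p$ is not between $x$ and $y$. Name $x$ and $y$ so that $y$ is between $p$ and $x$ in this coordinate, and regard the $i$-th axis as horizontal. As $y\notin\R[p,x]$, the point $y$ lies directly above or directly below the rectangle $\R[p,x]$.

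In the first case, $y$ is the lowest point of $P$ directly above the rectangle, because a lower one would lie in $\R[p,y]$ or in $\R[x,y]$. In the second case, $y$ is likewise the highest point directly below it. So the triangle is determined by the neighbour $x$, the coordinate $i$, and the choice of above or below.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:triangles} for $d\ge3$]
Let $\tau=4(\log n)/n$. Given the positions of two points $x,y\in P$ with $v(x,y)>\tau$, they are adjacent with probability at most $(1-\tau)^{n-2}=O(n^{-4})$. So whp every edge $xy$ has $v(x,y)\le\tau$.

For points $p,x$ with $0<v(p,x)\le\tau$, define
\[
\Lambda(p,x)=\{y\in\mathbb R^d: v(p,y)\le v(p,x)\text{ and }v(x,y)\le\tau\}.
\]
To estimate its volume, apply an affine change of variable on each axis, sending $p$ to $(0,\dots,0)$ and $x$ to $(1,\dots,1)$. This divides all volumes by $v(p,x)$. The image $t$ of any $y\in\Lambda(p,x)$ therefore satisfies $\prod_i|t_i(1-t_i)|\le\tau/v(p,x)$. Hence
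\[
\vol(\Lambda(p,x))\le v(p,x)\int_{\mathbb R^d}\left(\frac{\tau/v(p,x)}{\prod_i|t_i(1-t_i)|}\right)^{2/3}dt
=J^d\,v(p,x)^{1/3}\tau^{2/3}\le J^d\tau,
\]
where $J=\int_{\mathbb R}|s(1-s)|^{-2/3}\,ds$ is finite because $2/3<1<4/3$.

Given the positions of $p,x\in P$, the number of other points in $\Lambda(p,x)$ is thus binomial with mean $O(\log n)$. By~\eqref{eq:tail} with $t=3\log n$ and a union bound, whp $|P\cap\Lambda(p,x)|=O(\log n)$ for all distinct $p,x\in P$ with $v(p,x)\le\tau$.

Finally, any triangle containing $p$ can be written as $pxy$ with $v(p,y)\le v(p,x)$, and then $y\in\Lambda(p,x)$. By Lemma~\ref{lem:degree}, there are $O((\log n)^{d-1})$ choices for $x$, and each leaves $O(\log n)$ choices for $y$. This suffices, since $d\le2d-3$.
\end{proof}

\section{A sharp upper bound on the independence number in every dimension}\label{sec:alpha}

It remains to prove~\eqref{eq:alpha}. Set
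\[
V=\{0,\dots,2^\ell-1\}^d,\qquad\delta=(\log n)^{-2d}.
\]
For a set of obstacles $U\subseteq V$, let $\Gamma_U$ be the graph on $V$ in which distinct points $x\preceq y$ are adjacent if no $u\in U$ satisfies $x\prec u\prec y$. Our key lemma holds wherever the obstacles are placed.

\begin{lemma}\label{lem:dense}
There is $c=c(d)>0$ such that, for all $U,S\subseteq V$ with $|U|\le n$ and $|S|\ge\delta|V|$, the set $S$ spans at least $c(\log n)^{d-1}|S|^2/n$ edges of $\Gamma_U$.
\end{lemma}

We combine it with the Kleitman--Winston lemma~\cite{KW}, in essentially the form given in~\cite{KLRS,Sam}. We include a proof by induction; a similar one appears in~\cite{BFP}.

\begin{lemma}\label{lem:KW}
Let $\beta,M>0$, and let $\Gamma$ be an $N$-vertex graph in which every set $S$ of more than $M$ vertices spans at least $\beta|S|^2$ edges. If $q,r\ge0$ are integers with $N\le\e^{\beta q}M$, then $\Gamma$ has at most $\binom Nq M^r/r!$ independent sets of size $q+r$.
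\end{lemma}

\begin{proof}
We use induction on $N$, noting that the density hypothesis passes to induced subgraphs. If $N\le M$, the bound follows from $\binom N{q+r}\le\binom Nq\binom Nr$. Otherwise $q\ge1$, and some vertex $x$ has degree at least $\beta N$. By induction, at most $\binom{N-1}qM^r/r!$ of the independent sets avoid $x$. Deleting $x$ and its neighbours leaves at most $(1-\beta)N\le\e^{\beta(q-1)}M$ vertices, so by induction at most $\binom{N-1}{q-1}M^r/r!$ of them contain $x$. Adding the two bounds completes the proof.
\end{proof}

We first deduce~\eqref{eq:alpha}, and then return to Lemma~\ref{lem:dense}.

\begin{proof}[Proof of~\eqref{eq:alpha}]
With $c$ as in Lemma~\ref{lem:dense}, put
\[
\beta=\frac{c(\log n)^{d-1}}n,\qquad q=\left\lceil\frac{\log(1/\delta)}\beta\right\rceil=\Theta\left(\frac{n\log\log n}{(\log n)^{d-1}}\right).
\]
We show that whp $\alpha(H(P))<2q$. Obtain $z_j$ by rounding down each coordinate of $2^\ell p_j$, so that $z_1,\dots,z_n$ are independent and uniform in $V$. Let $\mathcal G$ be the event that no two of them agree in any coordinate. Then $\Pr[\mathcal G]\ge1-dn^22^{-\ell}=1-o(1)$. On $\mathcal G$, the relations $p_i\prec p_j$, $z_i\prec z_j$ and $z_i\preceq z_j$ are equivalent for $i\ne j$.

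Fix a set $I\subseteq\{1,\dots,n\}$ of size $2q$, call the points indexed by $I$ \emph{marked}, and let $U=\{z_j:j\notin I\}$. Let $\mathcal E_I$ be the event that the $z_i$ with $i\in I$ are distinct and form an independent set of $\Gamma_U$. Suppose that $\mathcal G$ holds and $\mathcal E_I$ fails. Then there are marked points $p_i\prec p_j$ with no unmarked point between them. A maximal chain in $P$ from $p_i$ to $p_j$ consists of marked points, and its consecutive elements are adjacent in $H(P)$. So the marked points are not independent in $H(P)$. It therefore suffices to show that whp none of the events $\mathcal E_I$ occurs.

Condition on the unmarked points. By Lemma~\ref{lem:dense}, we may apply Lemma~\ref{lem:KW} to $\Gamma_U$ with $M=\delta|V|$ and $r=q$. The marked points are still independent and uniform, so
\[
\Pr[\mathcal E_I]\le\frac{(2q)!}{|V|^{2q}}\binom{|V|}q\frac{(\delta|V|)^q}{q!}\le\binom{2q}q\delta^q\le(4\delta)^q.
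\]
Since $q\ge n/(\log n)^{d-1}$, the sum of these probabilities over all $I$ is at most
\[
\binom n{2q}(4\delta)^q\le\left(\frac{\e^2\delta n^2}{q^2}\right)^q\le\left(\frac{\e}{\log n}\right)^{2q}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $m=\lfloor(\log_2n)/d\rfloor$ and $A=\{0,\dots,m-1\}^{d-1}$. Write each coordinate of a point of $V$ with $\ell$ binary digits, the most significant first. For $a\in\{0,\dots,m\}^{d-1}$, put $|a|=a_1+\dots+a_{d-1}$ and make the following definitions.
\begin{itemize}
\item An \emph{$a$-column} is a subset of $V$ obtained by prescribing the first $a_i$ digits of the $i$-th coordinate, for each $i<d$. There are $2^{|a|}\le n$ such columns.
\item An \emph{$a$-tile} consists of the points of an $a$-column with a given last coordinate, called the \emph{height} of the tile. The $a$-tiles partition $V$ into $2^{|a|+\ell}$ sets of equal size.
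\item For $a\in A$, each $a$-tile $T$ splits into $2^{d-1}$ different $(a+\one)$-tiles, according to the next digit in each of the first $d-1$ coordinates. Let $T^-$ be the part where these digits are all $0$, and $T^+$ the part where they are all $1$. The \emph{weight} of $T$ is
\[
w(T)=\min\{|S\cap T^-|,|S\cap T^+|\}.
\]
\end{itemize}
Let $W$ be the total weight of all $a$-tiles, over all $a\in A$. We bound $W$ by an entropy increment argument of the kind used in proofs of regularity lemmas (see for example~\cite{Tao}).

\begin{claim}\label{cl:weight}
We have $W\ge2^{-d-1}|A||S|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:weight}]
Let $X$ be a uniformly random point of $S$, let $T_a$ be the $a$-tile containing $X$, and define
\[
g(a)=|a|+\ell-\Ent(T_a)\ge0.
\]
Each $a$-tile has $2^{-|a|-\ell}|V|$ points, so $\log_2|S|=\Ent(T_a)+\Ent(X\mid T_a)\le\log_2|V|-g(a)$. Hence $g(a)\le\log_2(1/\delta)$.

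For $a\in A$, call an $a$-tile $T$ \emph{unbalanced} if $w(T)<2^{-d}|S\cap T|$, and let $\theta_a$ be the probability that $T_a$ is unbalanced. Given $T_a$, there are $2^{d-1}$ possibilities for $T_{a+\one}$. If $T_a$ is unbalanced, one of them has conditional probability less than $2^{-d}$. So the chain rule and~\eqref{eq:gap} give
\[
g(a+\one)-g(a)=d-1-\Ent(T_{a+\one}\mid T_a)\ge\eta\theta_a.
\]
Sum this over $a\in A$. The left-hand side telescopes: a term $g(a+\one)$ is cancelled unless $a+\one\notin A$, and this happens for at most $(d-1)m^{d-2}$ vectors $a$. As $\log_2(1/\delta)=o(m)$, we obtain
\[
\sum_{a\in A}\theta_a\le\frac{(d-1)m^{d-2}\log_2(1/\delta)}\eta\le\frac{|A|}2.
\]
The $a$-tiles that are not unbalanced contain $(1-\theta_a)|S|$ points of $S$, so their total weight is at least $2^{-d}(1-\theta_a)|S|$. Summing over $a\in A$ proves the claim.
\end{proof}

Now fix $a\in A$, and cut the $a$-columns immediately beneath every $a$-tile that meets $U$. This produces at most $2^{|a|}+|U|\le2n$ runs of consecutive tiles, which we call \emph{blocks}. Only the bottom tile of a block can meet $U$.

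Let $T$ and $T'$ be tiles of the same block, and write $T\le T'$ if the height of $T$ is at most that of $T'$ (allowing $T=T'$). In this case, every $x\in T^-$ is adjacent in $\Gamma_U$ to every $y\in(T')^+$. Indeed, we have $x_i<y_i$ for $i<d$, and $x_d\le y_d$. Moreover, any $u\in V$ with $x\prec u\prec y$ lies in the same block, strictly above its bottom tile, and so $u\notin U$.

No edge arises twice in this way, even as $a$ varies. For each $i<d$, the coordinates $x_i$ and $y_i$ first differ in digit $a_i+1$, so the edge determines $a$, and therefore also $T$ and $T'$.

Let $B$ range over the blocks for all $a\in A$; there are at most $2n|A|$ of them. By the Cauchy--Schwarz inequality and Claim~\ref{cl:weight}, the number of edges inside $S$ is at least
\[
\sum_B\ \sum_{\substack{T,T'\in B\\T\le T'}}w(T)w(T')
\ge\frac12\sum_B\Bigg(\sum_{T\in B}w(T)\Bigg)^2
\ge\frac{W^2}{4n|A|}
\ge\frac{|A||S|^2}{2^{2d+4}\,n}.
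\]
Since $|A|=m^{d-1}=\Omega((\log n)^{d-1})$, this proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
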